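\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Lop}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\wmax}{\widehat w}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Growth Laws and Scaling Limits for Fisher--KPP Front Widths in Almost Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
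\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation in almost periodic media, on the line and on the lattice, with initial data of order $e^{-px_+}$. Let $L>0$ be the Lyapunov exponent at the top of the spectrum of the linearized operator. Liang, Xu, Zhou and Zhou proved that the transition width is unbounded when $p<L$, and asked how fast it grows and whether it tends to infinity. For Diophantine quasiperiodic media with a $d$-dimensional phase, we give an asymptotic formula for the time at which the solution reaches each point. It holds for almost every smooth coefficient with $L>0$, and for every supercritical almost Mathieu coefficient. For almost every frequency, the delay of the front and its width live on the scale $t^{d/(d+2)}$, with a universal limit law given by a random affine lattice. For $d=1$ we find the growth exponent for every Diophantine frequency. For badly approximable frequencies there is a sharp threshold in $p$ for divergence of the width. If $L/3<p<L$, the width fails to diverge in every almost periodic medium. The main spectral step shows that $L>0$ typically forces a localized, nondegenerate ground state, without analyticity or large coupling.
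\end{abstract}

\section{Introduction}

\subsection{Background and the main questions}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:kpp}
 u_t=\mathcal Du+a(x)u(1-u),\qquad u(0,x)\asymp e^{-px_+},\qquad x\in\Sp.
\end{equation}
Either $\Sp=\R$ and $\mathcal D=\partial_{xx}$, or $\Sp=\Z$ and $\mathcal Du(x)=u(x+1)+u(x-1)-2u(x)$. The coefficient $a$ is almost periodic and uniformly positive.

In a homogeneous or periodic medium, a slowly decaying exponential tail selects a traveling or pulsating front. All level sets then stay within bounded distance of $ct$ for one speed $c$ \cite{Bramson,HR11}. In an almost periodic medium the range of front speeds can be bounded. Let $\lambda_1$ be the top of the spectrum of $\Lop=\mathcal D+a$, and let $L$ be the Lyapunov exponent at $\lambda_1$. The fronts constructed by Nadin and Rossi \cite{NR17} and by Liang, Wang, Zhou and Zhou \cite{LWZZ} are slower than $\wmax=\lambda_1/L$. Liang, Xu, Zhou and Zhou \cite{LXZZ} proved that no transition front has mean speed above $\wmax$.

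For $p<L$, the solution of \eqref{eq:kpp} spreads at the speed $c=\lambda_1/p>\wmax$; see \cite{LXZ,LXZZ} and Proposition~\ref{prop:lip}. It therefore outruns every front. It was shown in \cite{LXZZ} that its transition width $W_s(t)$ is unbounded, and on $\R$ that $W_s(t)=o(t)$. Two questions were left open in \cite[Section~9]{LXZZ}: at what rate does $W_s(t)$ grow, and does it tend to infinity? Both are part of the problem of describing the solution when no front is available.

Unbounded widths also occur in other media. Hamel and Nadin \cite{HN} found linear growth along sequences of times in slowly varying media. \v Cern\'y, Drewitz and Schmitz \cite{CDS} treated a class of random media, and Drewitz, Hanigk and Hartung \cite{DHH} obtained sublinear power-law growth in suitable heterogeneous media. The role of a localized eigenfunction as an obstruction to fronts goes back to Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{NRRZ}. We know of no earlier growth law for the width in an almost periodic medium.

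\subsection{Transition widths and the edge of the spectrum}

We show that in a quasiperiodic medium the solution advances by nucleation and growth, as in the Kolmogorov--Johnson--Mehl model of crystallization. It first saturates at rare sites whose phase is close to one optimal value. Each resulting droplet expands in both directions at exactly the speed $\wmax$. The nucleation sites form an affine lattice, and this determines the level sets.

For example, let $a(n)=A+2\kappa\cos2\pi(\theta+n\alpha)$ with $\kappa>1$ and $A>2\kappa$, and let $0<p<\log\kappa$. For every Diophantine $\alpha$, with continued-fraction denominators $q_k$, and every $\theta$, we prove
\begin{equation}\label{eq:exponent}
 \limsup_{t\to\infty}\frac{\log(1+W_s(t))}{\log t}=\frac{\tau}{\tau+2},
 \qquad \tau=\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}.
\end{equation}
The exponent is $1/3$ for almost every $\alpha$. If $\alpha$ is badly approximable, there is also a threshold $\rho_c(\alpha)\in(0,1/3]$. For $p<\rho_c\log\kappa$ we have $W_s(t)\asymp t^{1/3}$ at all large times. For $p>\rho_c\log\kappa$ the width keeps returning to bounded values.

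These laws depend on the structure of the spectrum near $\lambda_1$. At large coupling the spectral edge was analyzed by Bjerkl\"ov \cite{Bj} and Figueras and Ohlson Timoudas \cite{FT} for one frequency, and by Goldstein, Schlag and Voda \cite{GSV} for analytic potentials with several frequencies. We prove that, for almost every smooth coefficient and any number of frequencies, $L>0$ alone implies that the edge comes from one exponentially localized state whose energy has a nondegenerate maximum in the phase. Thus, among smooth Diophantine media, our results typically need only the spectral hypothesis of \cite{LXZZ}.

\subsection{Outline of the proof}

We work with the time $T(x)$ at which $u(\cdot,x)$ reaches $1/2$. In Section~\ref{sec:arrival} we show that, on large scales, $T$ is Lipschitz with constant $1/\wmax$. Its mean slope is $1/c$, and a typical level that is crossed more than once is crossed at least three times. This gives the universal value $L/3$.

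Section~\ref{sec:linear} treats the linear equation. As in \cite{BG}, decay estimates follow from lower bounds on Dirichlet determinants. At the edge we obtain these bounds for every phase from convexity in the energy, so no large deviation theorem is needed. In Section~\ref{sec:formula} we compute $T$ by sorting Feynman--Kac paths according to the best site they visit, a device familiar from the parabolic Anderson model \cite{GKM}. Section~\ref{sec:width} passes to affine lattices, in the spirit of \cite{MS}. Section~\ref{sec:examples} verifies the spectral hypothesis. The argument there is a quantitative version of the convexity principle behind Ma\~n\'e's generic uniqueness of minimizing measures \cite{Mane}.

\section{Assumptions and main results}\label{sec:setting}

\subsection{Almost periodic media}

Let $a$ be Bohr almost periodic with $\inf a>0$, and uniformly H\"older continuous if $\Sp=\R$. Put $\overline a=\sup a$. We write $\Phi_E(x,y)$ for the transfer matrix of $\Lop f=Ef$ from $x$ to $y$, $L(E)$ for its Lyapunov exponent, and $\nu$ for the density-of-states measure. Intervals have endpoints in $\Sp$, and integrals over $\Z$ are sums. For a bounded open interval $I$, let $\lambda_I$ be the top eigenvalue of $\Lop$ on $I$ with zero values at the endpoints.

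Set $L=L(\lambda_1)$. In all statements about $u$, the datum $u_0$ is continuous and
\begin{equation}\label{eq:data}
 C^{-1}e^{-px_+}\leq u_0(x)\leq\min\{1,Ce^{-px_+}\},\qquad 0<p<L.
\end{equation}
We use the notation
\[
 c=\lambda_1/p,\qquad \wmax=\lambda_1/L,\qquad \rho=p/L=\wmax/c.
\]
Fix any $s\in(0,1/2)$. Following \cite{LXZZ}, define
\[
 x^-(t)=\inf\{x:u(t,x)\leq1-s\},\quad x^+(t)=\sup\{x:u(t,x)\geq s\},\quad W_s=(x^+-x^-)_+.
\]
The \emph{arrival time} at $x$ is $T(x)=\inf\{t\geq1:u(t,x)\geq1/2\}$.

\begin{theorem}\label{thm:third}
If $L/3<p<L$, there is $K$ such that $\{t:W_s(t)\leq K\}$ has positive lower density. In particular, $W_s(t)$ does not tend to infinity.
\end{theorem}

\subsection{Quasiperiodic media and nondegenerate wells}

Let $d\geq1$ and $\Omega=(\Sp/\Z)\times\T^d$, so that $\Omega$ is $\T^d$ on the lattice and $\T^{d+1}$ on the line. For a positive $F\in C^2(\Omega)$ consider
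\[
 a_\theta(x)=F(x,\theta+x\alpha),\qquad\theta\in\T^d.
\]
Translation by $n\in\Z$ replaces $\theta$ by $\theta+n\alpha$. We indicate the phase by writing $\Lop_\theta$ and $\lambda_I(\theta)$. On a torus, $\norm\cdot$ is the distance to $0$.

We always assume that $\alpha\in\R^d$ is Diophantine: $\norm{k\cdot\alpha}\geq C^{-1}|k|^{-C}$ for $k\in\Z^d\setminus\{0\}$. By transference \cite[Chapter~V]{Cassels}, there is then $\sigma\in(0,1/2]$ such that
\begin{equation}\label{eq:dio}
 \norm{n\alpha}\geq C^{-1}|n|^{-1/\sigma}\quad(n\neq0),\qquad
 \{n\alpha\}_{0\leq n\leq N}\ \text{is }CN^{-\sigma}\text{-dense in }\T^d.
\end{equation}

\begin{definition}\label{def:well}
The medium has a \emph{nondegenerate well} if $L>0$ and there are $\theta_*\in\T^d$ and a positive definite quadratic form $Q$ with the following properties. The operator $\Lop_{\theta_*}$ has an eigenfunction $\phi(x)=e^{-L|x|+o(|x|)}$ with eigenvalue $\lambda_1$. Moreover, put
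\[
 \Delta_n=\Delta_n(\theta)=\min_{m\in\Z^d}Q(\theta-\theta_*+n\alpha-m),\qquad n\in\Z.
\]
Then for each $\eps\in(0,1)$ there are $\delta,C>0$ such that, for all $\theta$:
\begin{enumerate}
\item[(W1)] if $\Delta_n\leq\delta$, then $\lambda_{(n-N,n+N)}\geq\lambda_1-(1+\eps)\Delta_n-Ce^{-LN/2}$ for all $N\geq1$;
\item[(W2)] if $\lambda_I\geq\lambda_1-\delta$, then $\lambda_I\leq\lambda_1-(1-\eps)\Delta_n$ for some integer $n\in I$.
\end{enumerate}
\end{definition}

Let $(v_k)$ be the nonconstant sines and cosines on $\Omega$, indexed by nonzero integer vectors $k$, where $v_k$ has frequency $\pm k$. Given any $G_0\in C^2(\Omega)$ and $r>d+3$, set
\begin{equation}\label{eq:random}
 G=G_0+\sum_k\xi_k|k|^{-r}v_k,\qquad F=A+\kappa G.
\end{equation}
The $\xi_k$ are independent and uniform in $[-1,1]$. The constant $A$ only serves to make $F$ positive.

\begin{theorem}\label{thm:well}
Let $\alpha$ be Diophantine.
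\begin{enumerate}
\item[(i)] For every $\kappa>0$, almost surely the medium \eqref{eq:random} either has $L=0$ or has a nondegenerate well.
\item[(ii)] The probability that $L>0$ tends to $1$ as $\kappa\to\infty$.
\item[(iii)] If $\Sp=\Z$, $d=1$ and $F(\theta)=A+2\kappa\cos2\pi\theta$ with $\kappa>1$, the medium has a nondegenerate well, with $L=\log\kappa$.
\end{enumerate}
\end{theorem}

Since $G_0$ and $r$ are arbitrary, the alternative in (i) is prevalent, in the sense of \cite{HSY}, in $C^j(\Omega)$ for every finite $j\geq2$.

\subsection{The Cauchy problem}

In the next three theorems the medium has a nondegenerate well, the phase $\theta$ is arbitrary, and \eqref{eq:data} holds. Define
\[
 D_t(x)=\min_{n\in\Z}\bigl\{t\Delta_n+L|n-x|+p(n-x)\bigr\},\qquad D(x)=D_{x/c}(x).
\]

\begin{theorem}\label{thm:formula}
For every $\eps>0$ and all large $x$,
\[
 |\lambda_1T(x)-px-D(x)|\leq\eps D(x)+x^\eps.
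\]
\end{theorem}

Identify $Q$ with its matrix, and put $\widehat Q=Q/(\det Q)^{1/d}$ and
\begin{gather*}
 \ell=\ell(t)=(\det Q)^{1/(d+2)}(t/L)^{d/(d+2)},\\
 \Gamma_t=\Bigl\{\Bigl(\frac{n-ct}{\ell},\ \ell^{1/d}\widehat Q^{1/2}(\theta-\theta_*+n\alpha-m)\Bigr):n\in\Z,\ m\in\Z^d\Bigr\}.
\end{gather*}
Then $\Gamma_t$ belongs to the space $\mathcal X$ of affine lattices of covolume one in $\R\times\R^d$, which carries a Haar probability measure. For $\Gamma\in\mathcal X$ let
\[
 \TT_\Gamma(y)=\min_{(\eta,\zeta)\in\Gamma}\bigl\{\rho\eta+|\zeta|^2+|y-\eta|\bigr\}.
\]
This is the arrival time at $y$ if each point $(\eta,\zeta)$ starts a droplet of unit speed at position $\eta$ and time $\rho\eta+|\zeta|^2$. Let $y^-(\Gamma)$ and $y^+(\Gamma)$ be the smallest and largest zeros of $\TT_\Gamma$.

\begin{theorem}\label{thm:growth}
\begin{enumerate}
\item[(i)] For $\alpha$ in a set of full Lebesgue measure, independent of $F$,
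\[
 \limsup_{t\to\infty}\frac{\log(1+W_s(t))}{\log t}=\frac d{d+2}.
\]
Moreover, if $\log t$ is uniformly distributed in $[0,M]$, then as $M\to\infty$,
\[
 \Bigl(\frac{x^-(t)-ct}{\ell(t)},\frac{x^+(t)-ct}{\ell(t)}\Bigr)\longrightarrow\bigl(y^-(\Gamma),y^+(\Gamma)\bigr)\quad\text{in law},
\]
where $\Gamma$ is Haar distributed. This law depends only on $d$ and $\rho$. We have $y^+<0$ almost surely, and $y^-<y^+$ with positive probability.
\item[(ii)] If $d=1$, then \eqref{eq:exponent} holds for every Diophantine $\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:threshold}
Let $\alpha$ be badly approximable, that is, $\inf_{n\geq1}n^{1/d}\norm{n\alpha}>0$. Then $0<\limsup_{t\to\infty} W_s(t)/\ell(t)<\infty$. There is $\rho_c\in(0,1/3]$, depending only on $\alpha$ and $\widehat Q$, such that
\[
 W_s(t)\asymp t^{d/(d+2)}\ \text{ as }t\to\infty\quad\text{if }\rho<\rho_c,
 \qquad \liminf_{t\to\infty}W_s(t)<\infty\quad\text{if }\rho>\rho_c.
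\]
\end{theorem}

\section{Uniform estimates for the arrival times}\label{sec:arrival}

In this section the medium is only almost periodic. We use three known facts, all uniform over the hull of $a$.
\begin{enumerate}
\item[(F1)] $\lambda_I<\lambda_1$, and $\lambda_I\to\lambda_1$ as $|I|\to\infty$; see \cite[Lemma~3.1]{LXZZ}.
\item[(F2)] For each $\eps>0$, $\norm{\Phi_E(x,y)}\leq C_\eps e^{(L+\eps)|y-x|}$ for all $E$ close enough to $\lambda_1$. At $E=\lambda_1$ this follows from unique ergodicity \cite{Furman}. It extends to nearby $E$ by continuity at one fixed length and submultiplicativity.
\item[(F3)] For $E>\lambda_1$, the kernel of $(E-\Lop)^{-1}$ is positive, bounded below near the diagonal, and $O(e^{-\gamma|x-y|})$ for every $\gamma<L$. Indeed, the two positive Weyl solutions have almost periodic logarithmic derivatives, or increments, with means $\pm L(E)$, and $L(E)\geq L$; see \cite{NR17,LWZZ} and \cite[Section~2]{LXZZ}.
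\end{enumerate}

Let $S_E(x,\cdot)$ solve $\Lop f=Ef$ with $f(x)=0$ and $f'(x)=1$, or $f(x+1)=1$ on $\Z$. Then $S_E(x,y)$ is an entry of a transfer matrix, and it solves the same equation in $x$. If $I=(x_1,x_2)$ and $E>\lambda_I$, the maximum principle holds on $I$, and the solution with boundary values $f_1,f_2$ is
\begin{equation}\label{eq:poisson}
 f(x)=f_1\frac{S_E(x,x_2)}{S_E(x_1,x_2)}+f_2\frac{S_E(x_1,x)}{S_E(x_1,x_2)}.
\end{equation}

\begin{lemma}\label{lem:basic}
The function $T$ is bounded on $\{x\leq0\}$, and $|T(x)-T(y)|\leq C(1+|x-y|)$. Changing $u_0$ within the class \eqref{eq:data} changes $T$ by a bounded function. There is $C_s$ such that, for $t\geq1$,
\begin{equation}\label{eq:switch}
 u(t,x)>1-s\ \text{ if }t\geq T(x)+C_s,\qquad u(t,x)<s\ \text{ if }t\leq T(x)-C_s.
\end{equation}
If $\lambda_I\geq\lambda_1/2$ and $u(t_0,\cdot)\geq m>0$ on $I$, then
\begin{equation}\label{eq:nucleate}
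 T(y)\leq t_0+\lambda_I^{-1}\log(1/m)+C(1+|I|),\qquad y\in I.
\end{equation}
\end{lemma}
\begin{proof}
If $t\geq1$ and $u(t,x)\geq\delta$, then $u(t,x+\cdot)$ lies above a fixed bump depending on $\delta$; on $\R$ we use the gradient bound. Nonzero solutions of the homogeneous equation with coefficient $\inf a$ converge locally to $1$ \cite{AW,Weinberger}. By comparison, $u(t',y)>1-s$ for $|y-x|\leq1$ and $t'\geq t+C_{\delta,s}$. This gives \eqref{eq:switch} and the first two assertions. The third follows because $Mu$ is a supersolution for $M\geq1$, so that comparable data give comparable solutions.

For \eqref{eq:nucleate} we use the logistic subsolution of \cite[Section~7]{LXZZ}. Let $\varphi$ be the principal eigenfunction of $I$ with maximum $1$. Then $z(t)\varphi$ is a subsolution if $z'=\lambda_Iz-\overline az^2$. With $z(t_0)=m$ we have $1/z(t)\leq\overline a/\lambda_I+m^{-1}e^{-\lambda_I(t-t_0)}$. Hence $u$ is bounded below at the maximum point of $\varphi$ for $t\geq t_0+\lambda_I^{-1}\log(1/m)$. The first part of the proof concludes.
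\end{proof}

\begin{proposition}\label{prop:lip}
We have $T(x)/x\to1/c$ as $x\to+\infty$. For every $\eps>0$,
\begin{equation}\label{eq:lip}
 \lambda_1|T(x)-T(y)|\leq(L+\eps)|x-y|+C_\eps,\qquad x,y\in\Sp.
\end{equation}
\end{proposition}
\begin{proof}
Fix a small $\eps$. Choose $\eta\in(0,\eps)$ so that (F2) holds at $E=\lambda_1+2\eta$. By (F3), a small multiple of $(\lambda_1+\eta-\Lop)^{-1}e^{-px_+}$ satisfies \eqref{eq:data}. By Lemma~\ref{lem:basic}, we may take it as $u_0$. Then $\Lop u_0\leq(\lambda_1+\eta)u_0$, so $u(h,\cdot)\leq e^{(\lambda_1+\eta)h}u_0$ for $h\geq0$. This gives $\liminf T(x)/x\geq p/(\lambda_1+\eta)$. The bound $\limsup T(x)/x\leq p/(\lambda_1-\eps)$ follows from (F1) and \eqref{eq:nucleate}.

Since $e^{(\lambda_1+\eta)h}u$ is a supersolution, we also get $u(t+h,\cdot)\leq e^{(\lambda_1+\eta)h}u(t,\cdot)$. Thus $u_t\leq(\lambda_1+\eta)u$, and
\begin{equation}\label{eq:super}
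 \Lop u=u_t+au^2\leq Eu\qquad\text{where }u\leq\delta:=\min\{1/2,\eta/\overline a\}.
\end{equation}
Choose an integer $R$ with $\lambda_I\geq\lambda_1-\eps$ for $|I|=2R$. Given $x<y$, let $t_0$ be the first time at which $u(t_0,z)\geq\delta$ for some $z\in[x-R-1,y+R+1]$. Then $t_0\leq\min\{T(x),T(y)\}$. We claim that
\[
 u(t_0,z')\geq C^{-1}e^{-(L+\eps)(y-x)},\qquad z'\in[x-R,y+R].
\]
If $t_0=0$, this follows from \eqref{eq:data}. Otherwise \eqref{eq:super} holds at time $t_0$ on the whole larger interval. For $z'>z$, comparison with \eqref{eq:poisson} on $(z,z'+1)$ gives $u(t_0,z')\geq\delta S_E(z',z'+1)/S_E(z,z'+1)$, and (F2) applies. The case $z'<z$ is symmetric.

By \eqref{eq:nucleate}, both $T(x)$ and $T(y)$ are at most $t_0+\frac{L+\eps}{\lambda_1-\eps}(y-x)+C$. As $\eps$ is arbitrary, this proves \eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:cut}
For each $\delta\in(0,1)$ there is $K$ with the following property. Suppose that $T\leq t_1$ on $\{x\leq X_1\}$ and $T\geq t_2$ on $\{x\geq X_2\}$, where
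\[
 H:=t_2-t_1\geq K,\qquad X_2-X_1\leq(3-\delta)\wmax H.
\]
Then $W_s\leq K$ on a subset of $[t_1,t_2]$ of measure at least $\delta H/8$.
\end{lemma}
\begin{proof}
Let $g$ interpolate $T$ linearly on the grid $R\Z$. By \eqref{eq:lip}, $|g'|\leq(1+\delta/6)/\wmax$ for a large fixed integer $R$. Since $g-T$ is bounded, there is a constant $b$ such that $g\leq t_1+b$ to the left of $X_1$, $g\geq t_2-b$ to the right of $X_2$, and \eqref{eq:switch} holds with $g,b$ in place of $T,C_s$.

With finitely many exceptions, each level in $(t_1+b,t_2-b)$ is crossed by $g$ an odd number of times, always in $[X_1,X_2]$. Let $\mathcal C$ be the set of these levels that are crossed once. The integral of the number of crossings is at most the variation of $g$ on $[X_1,X_2]$. Therefore
\[
 3(H-2b)-2|\mathcal C|\leq(3-\delta/2)H,\qquad\text{so}\quad|\mathcal C|\geq\delta H/4-3b.
\]

Let $B_1<\dots<B_m$ be the cells of the grid $b\Z$ that meet $\mathcal C$, so that $mb\geq|\mathcal C|$. Choose a level in each $B_j\cap\mathcal C$, and let $x_j$ be its crossing point. The $x_j$ increase. If $3\leq j\leq m-2$ and $t\in B_j$, then $g\leq t-b$ to the left of $x_{j-2}$ and $g\geq t+b$ to the right of $x_{j+2}$. Hence $W_s(t)\leq x_{j+2}-x_{j-2}$.

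These differences add up to at most $12\wmax H$, so at most $12\wmax H/K$ of them exceed $K$. Thus $W_s\leq K$ on a set of measure at least $\delta H/4-7b-12b\wmax H/K$. This exceeds $\delta H/8$ if $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Here $c<3\wmax$. Apply Lemma~\ref{lem:cut} with $X_1=0$, $t_1=\sup_{x\leq0}T(x)$, any large $t_2$, and $X_2=(c+o(1))t_2$.
\end{proof}

\section{The linearized equation at the spectral edge}\label{sec:linear}

From now on the medium is quasiperiodic. Fix $K\geq1$. We call $E$ \emph{$N$-admissible} for $I$ if
\[
 |I|\leq N,\qquad|E-\lambda_1|\leq N^{-1/K},\qquad E\geq\lambda_I+N^{-K}.
\]
Such an $E$ is also $N$-admissible for every subinterval of $I$.

\begin{lemma}\label{lem:det}
If $y-x\geq1$ and $E$ is $N$-admissible for $(x,y)$, then
\[
 \log S_E(x,y)=L(y-x)+o(N)\qquad\text{as }N\to\infty,
\]
uniformly in $\theta,x,y,E$.
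\end{lemma}
\begin{proof}
The upper bound is (F2), and it holds for any energies tending to $\lambda_1$. For the lower bound we may assume $0\leq x<1$.

Write $S=S_{\lambda_1}$. By (F1), $S(x,y)>0$ for $x<y$. Harnack's inequality shows that $\log S$ is uniformly Lipschitz in both variables on $\{y-x\geq1\}$. On $\Z$, this inequality is read off from the recurrence. Using the basis $S(x,\cdot)$, $S(x-1,\cdot)$ of solutions, we deduce $\norm{\Phi_{\lambda_1}(x,y)}\leq CS(x,y)$.

Let $n=\lceil y-x\rceil$. By subadditivity, the mean of $\log\norm{\Phi_{\lambda_1}(0,n)}$ over the phases is at least $Ln$. Thus $\log S(0,n;\theta_0)\geq Ln-C$ for some $\theta_0$. Choose $0\leq k\leq\sqrt N$ with $\norm{\theta-\theta_0-k\alpha}\leq CN^{-\sigma/2}$. If $E'\geq\lambda_1+C'N^{-\sigma/2}$, then $E'-a_\theta\geq\lambda_1-a_{\theta_0+k\alpha}$. Sturm comparison gives
\begin{equation}\label{eq:above}
 \log S_{E'}(x,y;\theta)\geq\log S(x+k,y+k;\theta_0)\geq L(y-x)-C\sqrt N.
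\end{equation}

It remains to pass from $E'$ to $E$. Consider
\[
 g(z)=\log S_{E-N^{-K}+N^{-z}}(x,y;\theta).
\]
As a function of the energy, $S_E(x,y)$ is a polynomial on $\Z$ and an entire function of order $1/2$ on $\R$. Its zeros are the Dirichlet eigenvalues $E_j\leq E-N^{-K}$. By factorization, $g$ is a sum of the functions $\log(E-N^{-K}-E_j+N^{-z})$, up to additive constants. Each of them is convex in $z$, so $g$ is convex.

Let $b=\frac12\min\{1/K,\sigma/2\}$. Then $g(b)\geq L(y-x)-o(N)$ by \eqref{eq:above}, and $g(b/2)\leq L(y-x)+o(N)$ by (F2). Consequently,
\[
 \log S_E(x,y)=g(K)\geq g(b)-\frac{K-b}{b/2}\bigl(g(b/2)-g(b)\bigr)\geq L(y-x)-o(N).\qedhere
\]
\end{proof}

Let $Z_N^K=\{\theta:\lambda_{(-N,N)}(\theta)>\lambda_1-N^{-K}\}$. The following rigidity property will be verified in Section~\ref{sec:examples}.
\begin{enumerate}
\item[(R)] For every $M$ there is $K$ such that, for all large $N$ and all $\theta,\theta'\in Z_N^K$, we have $\norm{\theta-\theta'-k\alpha}\leq N^{-M}$ for some integer $|k|\leq3N$.
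\end{enumerate}

\begin{proposition}\label{prop:well}
Assume $L>0$ and \textup{(R)}. Then there are $\theta_*$ and $\phi$ as in Definition~\ref{def:well}, and a quadratic form $Q\geq0$, such that
\begin{equation}\label{eq:trial}
 \lambda_{(-N,N)}(\theta_*+h)\geq\lambda_1-Q(h)-o(|h|^2)-Ce^{-LN/2}
\end{equation}
as $h\to0$, uniformly in $N$. If $Q$ is positive definite, the medium has a nondegenerate well.
\end{proposition}
\begin{proof}
\emph{Step 1: the optimal phase.} Suppose $\lambda_{I_j}(\theta_j)\to\lambda_1$. Let $\psi_j$ be the principal eigenfunctions, with maximum $1$ and extended by zero. Translate by integers so that the maxima are attained in $[0,1]$. A subsequence of $(\theta_j,\psi_j)$ converges, locally uniformly, to a pair $(\theta,\psi)$, which we call a \emph{peak}. Here $0\leq\psi\leq1=\max_{[0,1]}\psi$, and $\psi$ is the zero extension of a Dirichlet solution of $\Lop_\theta\psi=\lambda_1\psi$ on the limit of the intervals. In particular, $\psi$ is a subsolution. Peaks exist by (F1).

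Lemma~\ref{lem:det} and \eqref{eq:poisson} show that, for every peak and every fixed $K$,
\begin{equation}\label{eq:decay}
 \theta+n\alpha\notin Z_N^K\quad\Longrightarrow\quad
 \max_{|x-n|\leq1}\psi(x)\leq e^{-LN+o(N)}\max_\pm\psi(n\pm N).
\end{equation}
Taking $n=0$, we see that $\theta\in Z_N^K$ for all large $N$.

Fix $M>1/\sigma$, and take $K$ from (R). For large $N$, \eqref{eq:dio} gives
\begin{equation}\label{eq:sep}
 \norm{k\alpha}>2N^{-M},\qquad0<|k|\leq8N.
\end{equation}
If $\theta,\theta'$ are the phases of two peaks, then $\norm{\theta-\theta'-k_N\alpha}\leq N^{-M}$ with $|k_N|\leq3N$, for all large $N$. By \eqref{eq:sep}, $k_{N+1}=k_N$. Hence $\theta-\theta'\in\Z\alpha$ in $\T^d$.

\emph{Step 2: localization.} Let $(\theta,\psi)$ be a peak. For large $|n|$ and $N=\lfloor|n|/4\rfloor$, (R) and \eqref{eq:sep} imply $\theta+n\alpha\notin Z_N^K$. By \eqref{eq:decay}, the function $m(R)=\sup_{|x|\geq R}\psi$ satisfies
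\[
 m(R)\leq e^{-LR/4+o(R)}m(3R/4-1).
\]
Thus $\gamma=\liminf_{R\to\infty}R^{-1}\log(1/m(R))$ satisfies $\gamma\geq L/4+3\gamma/4$, and so $\gamma\geq L$.

It follows that $\psi$ lies in the form domain and has Rayleigh quotient $\lambda_1$. It is therefore an eigenfunction on all of $\Sp$, and it is strictly positive. Harnack's inequality and (F2) give the matching lower bound, so $\psi(x)=e^{-L|x|+o(|x|)}$. Fix one peak, call its phase $\theta_*$, and let $\phi$ be its eigenfunction, normalized in $L^2$.

\emph{Step 3: nearby phases.} Call a function subexponential if it is $O(e^{\eps|x|})$ for every $\eps>0$. Let $f$ be continuous and subexponential, with $\int f\phi^2=0$. The equation $(\lambda_1-\Lop_{\theta_*})(\chi\phi)=f\phi$ is solved by
\[
 \chi'(x)=\frac1{\phi(x)^2}\int_x^\infty f\phi^2,\qquad\text{or}\qquad
 \chi(n+1)-\chi(n)=\frac{\sum_{j>n}f(j)\phi(j)^2}{\phi(n)\phi(n+1)}.
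\]
By Step 2, $\chi$ and its derivative are subexponential. For $x<0$ we use $\int f\phi^2=0$ to integrate from $-\infty$ instead.

Expand $a_{\theta_*+h}=a_{\theta_*}+b_1+b_2+o(|h|^2)$ uniformly in $x$, with $b_i$ homogeneous of degree $i$ in $h$. Solve successively
\begin{align*}
 (\lambda_1-\Lop_{\theta_*})(\chi_1\phi)&=(b_1-e_1)\phi,\\
 (\lambda_1-\Lop_{\theta_*})(\chi_2\phi)&=\bigl(b_2-e_2+(b_1-e_1)\chi_1\bigr)\phi,
\end{align*}
with $\chi_i(0)=0$. The numbers $e_i(h)$ are fixed by the condition $\int f\phi^2=0$. Both $e_i$ and $\chi_i$ are homogeneous polynomials of degree $i$ in $h$. The function $\phi_h=(1+\chi_1+\chi_2)\phi$ satisfies
\begin{equation}\label{eq:quasi}
 \bigl|(\Lop_{\theta_*+h}-\lambda_1-e_1-e_2)\phi_h(x)\bigr|\leq o(|h|^2)e^{-L|x|/2}.
\end{equation}
Its Rayleigh quotient cannot exceed $\lambda_1$. Hence $e_1=0$ and $Q:=-e_2\geq0$. Cutting off $\phi_h$ at $\pm N$ proves \eqref{eq:trial}. This gives (W1) when $Q$ is positive definite.

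\emph{Step 4: proof of \textup{(W2)}.} Since $|\chi_1+\chi_2|\leq C|h|e^{L|x|/6}$, the function $\phi_h$ can be negative only where $e^{-L|x|/6}\leq C|h|$. Also $|\phi_h|\leq Ce^{-L|x|/2}$. Therefore $\phi_h\geq-C|h|^3$ everywhere.

Suppose (W2) fails for some $\eps$, along a sequence with $\lambda_{I_j}(\theta_j)\to\lambda_1$. By Steps 1 and 2, after integer translations and extraction, $\theta_j=\theta_*+h_j$ with $h_j\to0$, and $\psi_j$ converges locally to a positive function. In particular $0\in I_j$, and $\ip{\psi_j}{\phi_{h_j}}$ has a positive limit.

Now $(\Lop_{\theta_j}-\lambda_{I_j})\psi_j$ is a nonnegative measure of bounded mass, carried by the endpoints of $I_j$. Pairing it with $\phi_{h_j}$ and using \eqref{eq:quasi}, we obtain
\[
 -C|h_j|^3\leq\bigl(\lambda_1-Q(h_j)-\lambda_{I_j}\bigr)\ip{\psi_j}{\phi_{h_j}}+o(|h_j|^2).
\]
If $Q$ is positive definite, this gives $\lambda_{I_j}\leq\lambda_1-(1-\eps)\Delta_0(\theta_j)$ for large $j$, a contradiction.
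\end{proof}

\section{Proof of the formula for the arrival times}\label{sec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Rounding $x$ changes $T(x)$ and $D(x)$ by $O(1)$, so let $x$ be an integer. Let $\eps$ be small, and write $D=D(x)$. By \eqref{eq:dio}, some $n$ within distance $\sqrt x$ of $x$ has $\Delta_n\leq Cx^{-\sigma}$. Hence $0\leq D\leq Cx^{1-\sigma}$.

\emph{Upper bound.} Let $n$ attain the minimum in $D(x)$. Then $|n-x|\leq D/(L-p)=o(x)$ and $\Delta_n=o(1)$. Put $N=\lceil\log^2x\rceil$ and $I=(n-N,n+N)$. By (W1), $\lambda_I\geq\lambda_1-(1+\eps)\Delta_n-1/x$. Thus \eqref{eq:nucleate}, with $t_0=0$, gives
\[
 \lambda_1T(n)\leq pn\,\frac{\lambda_1}{\lambda_I}+CN\leq pn+(1+2\eps)\frac xc\Delta_n+CN.
\]
By \eqref{eq:lip}, $\lambda_1T(x)\leq px+(1+C\eps)D+C_\eps\log^2x$, where $C$ does not depend on $\eps$.

\emph{Lower bound.} Put $t=T(x)$, so that $t\sim x/c$. Let $X$ be the Markov process with generator $\mathcal D$, started at $x$. For an event $\mathcal A$ set
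\[
 \mathcal E(\mathcal A)=\mathbb E_x\Bigl[\exp\Bigl(\int_0^ta(X_r)\,dr-pX_t\Bigr);\mathcal A\Bigr].
\]
Since $u_t\leq\Lop u$ and $u_0(y)\leq Ce^{-py}$, the Feynman--Kac formula shows that the total mass of $\mathcal E$ is at least $u(t,x)/C\geq1/(2C)$.

Fix $K>\max\{1/\eps,1/\sigma\}$. Let $J=(x_1,x_2)$ have integer endpoints and contain the integers $x,n$. Let $E$ be $N$-admissible for $J$. We claim that
\begin{equation}\label{eq:paths}
 \mathcal E\bigl(n\in X[0,t]\subset J\bigr)\leq e^{Et-L|n-x|-pn+o(N)}.
\end{equation}
Say $x\leq n$; the other case is symmetric. Give each path the weight $\exp\int(a-E)$, and apply the strong Markov property at the first visit to $n$. By optional stopping and Lemma~\ref{lem:det}, the part before this visit contributes at most
\[
 S_E(x_1,x)/S_E(x_1,n)=e^{-L|n-x|+o(N)}.
\]
For the remaining part, use the positive solution
\[
 w(y)=\frac{S_E(y,x_2)}{S_E(n,x_2)}+\frac{S_E(x_1,y)}{S_E(x_1,n)}.
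\]
Lemma~\ref{lem:det} gives $w(y)\geq e^{L|y-n|-o(N)}$, so $e^{-py}\leq e^{-pn+o(N)}w(y)$ on $J$. Since $w(n)=2$, this part contributes at most $2e^{-pn+o(N)}$, whatever its duration. This proves \eqref{eq:paths}.

Let $R=\lceil x^\eps+2D/(L-p)\rceil$, and let $k$ be the largest integer such that the path visits $x+k$ or $x-k$. For each $k\geq R$, apply \eqref{eq:paths} with
\[
 J=(x-k-1,x+k+1),\quad n=x\pm k,\quad N=2k+2,\quad E=\lambda_1+N^{-K}.
\]
Since $tN^{-K}\leq1$, these paths contribute at most
\[
 \sum_{k\geq R}e^{\lambda_1t-px-(L-p)k+o(k)}\leq e^{\lambda_1t-px-D}.
\]

If $k<R$, let $J$ be the smallest open interval with integer endpoints that contains the path. There are at most $R^2$ choices of $J$, and the path visits every integer in $J$. Let $n$ minimize $\Delta_n$ over $J\cap\Z$. Put $N=2R$ and
\[
 E=\lambda_1-\min\{(1-\eps)\Delta_n,D/t\}+N^{-K}.
\]
By (W2) and the bound $D/t\leq Cx^{-\sigma}$, this energy is $N$-admissible for $J$. Since $t\sim x/c$ and $L|n-x|+p(n-x)\geq0$, the definition of $D$ gives
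\[
 \min\{(1-\eps)t\Delta_n,D\}+L|n-x|+p(n-x)\geq(1-2\eps)D.
\]
By \eqref{eq:paths}, the total mass of $\mathcal E$ is therefore at most $e^{\lambda_1t-px-(1-2\eps)D+o(R)}$. Hence $\lambda_1T(x)\geq px+(1-2\eps)D-o(R)$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of the width results}\label{sec:width}

\subsection{Passage to affine lattices}

Theorem~\ref{thm:formula} and \eqref{eq:switch} give, for every $\eps>0$ and large $t$,
\begin{equation}\label{eq:Wupper}
 W_s(t)\leq C\sup_xD_t(x)+Ct^\eps.
\end{equation}
In the other direction, \eqref{eq:switch} shows that
\begin{equation}\label{eq:overturn}
 x<x',\quad T(x)\geq T(x')+2C_s\quad\Longrightarrow\quad W_s(T(x')+C_s)\geq x'-x.
\end{equation}

On compact subsets of $\mathcal X$ we have $0\leq\TT_\Gamma(y)-\rho y\leq C$, and only points at bounded distance from $(y,0)$ can attain the minimum. Hence $\TT_\Gamma(y)$ is jointly continuous, and it is piecewise linear in $y$ with slopes $\pm1$. Since $\rho<1$, it has a decreasing segment. With $\mathbf e=(1,0)\in\R\times\R^d$,
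\begin{equation}\label{eq:translate}
 \TT_{\Gamma+b\mathbf e}(y)=\TT_\Gamma(y-b)+\rho b.
\end{equation}
On $\Z$, spatial arguments below are rounded to integers.

\begin{lemma}\label{lem:limit}
Suppose $t_j\to\infty$ and $\Gamma_{t_j}\to\Gamma$, and put $\ell_j=\ell(t_j)$. Then
\[
 f_j(y):=\wmax\,\frac{T(ct_j+\ell_jy)-t_j}{\ell_j}\longrightarrow\TT_\Gamma(y)
\]
locally uniformly, and $f_j(y)\to\pm\infty$ as $j\to\infty$ and $y\to\pm\infty$. Consequently $\limsup_{t\to\infty}W_s(t)/\ell(t)>0$. If $0$ is not a local extreme value of $\TT_\Gamma$, then $(x^\pm(t_j)-ct_j)/\ell_j\to y^\pm(\Gamma)$.
\end{lemma}
\begin{proof}
The definitions of $\ell$ and $\Gamma_t$ give the identity
\begin{equation}\label{eq:scaling}
 D_t(ct+\ell y)=L\ell\bigl(\TT_{\Gamma_t}(y)-\rho y\bigr).
\end{equation}
Moreover, $D(x)$ lies between $D_t(x)$ and $(x/ct)D_t(x)$. Local convergence thus follows from Theorem~\ref{thm:formula}. That theorem also gives $\lambda_1T(x)\leq px_++C\ell_j$ for $x\leq ct_j$, and $\lambda_1T(x)\geq px-x^{1/4}$ for $x\geq ct_j$. These bounds control large $|y|$.

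Applying \eqref{eq:overturn} to a decreasing segment of $\TT_\Gamma$ gives the lower bound on the width. The last assertion follows from \eqref{eq:switch}, because $\TT_\Gamma$ then changes sign at each of its zeros.
\end{proof}

Let $g_z=\operatorname{diag}(e^{-z},e^{z/d}I_d)$ and $\Lambda_\alpha=\{(n,n\alpha-m)\}$. The linear part of $\Gamma_t$ is the image of $g_{\log\ell}\Lambda_\alpha$ under the unimodular matrix $\operatorname{diag}(1,\widehat Q^{1/2})$, which commutes with $g_z$. For fixed $b\in\R$,
\begin{equation}\label{eq:drift}
 \Gamma_{t+b\ell(t)}=g_{o(1)}(\Gamma_t-cb\,\mathbf e)\qquad\text{as }t\to\infty.
\end{equation}
By Kronecker's theorem, the translations along $\R\mathbf e$ act minimally and uniquely ergodically on $\R^{d+1}/\Lambda$, unless the dual lattice of $\Lambda$ contains a nonzero vector orthogonal to $\mathbf e$. In that case we call $\Lambda$ \emph{resonant}.

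\subsection{Growth exponents and the limit law}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(i) For almost every $\alpha$, the orbit $(g_z\Lambda_\alpha)_{z\geq0}$ is equidistributed in the space of unimodular lattices; see \cite{KSW}. The fibers of $\mathcal X$ over that space are compact tori. So the laws of $\Gamma_t$ are tight as $M\to\infty$, and every limit projects to Haar measure.

The substitution $t\mapsto t+b\ell(t)$ asymptotically preserves $dt/t$. By \eqref{eq:drift}, every limit is invariant under $\R\mathbf e$. Resonant lattices form a null set, so the limit is uniform on almost every fiber. It is therefore the Haar measure of $\mathcal X$.

By \eqref{eq:translate} and translation invariance, $0$ is almost surely not a local extreme value of $\TT_\Gamma$. Lemma~\ref{lem:limit} and Skorokhod's representation theorem give the convergence in law. In the same way, $0$ is taken on a decreasing segment with positive probability, and then $y^-<y^+$. Also $\TT_\Gamma>0$ on $[0,\infty)$ unless $0\in\Gamma$.

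The lower bound on the exponent is contained in Lemma~\ref{lem:limit}. For almost every $\alpha$ and every $\eps>0$, orbit segments of length $N$ are $CN^{-1/d+\eps}$-dense \cite[Chapters~V and VII]{Cassels}. Thus $D_t\leq C(N+tN^{-2/d+2\eps})$. Taking $N\approx t^{d/(d+2)}$ in \eqref{eq:Wupper} gives the upper bound.

(ii) Orbit segments of length $q_k$ are $2/q_k$-dense, so $D_t\leq C(q_k+tq_k^{-2})$. Choose $k$ with $q_k\leq t^{\tau/(\tau+2)}<q_{k+1}$. Then $q_k\geq t^{1/(\tau+2)-o(1)}$, and \eqref{eq:Wupper} gives the upper bound.

For $0<|n|<q_k$ we have $\norm{n\alpha}\geq1/(2q_k)$. So when $\ell(t)=q_k$, the linear part of $\Gamma_t$ has no nonzero vector shorter than $1/2$. Mahler's compactness criterion and Lemma~\ref{lem:limit} show that the exponent is at least $1/3$. This settles the case $\tau=1$.

Let $\tau>1$. Take a subsequence along which $q=q_k$ and $q'=q_{k+1}$ satisfy $q'=q^{\tau+o(1)}$. Put $t=Bq^2q'L/Q$, where $B$ is a large constant and $Q$ is now a positive number. We have $q\alpha=m_k\pm(1+o(1))/q'$ with $m_k$ prime to $q$. As $n$ runs through $q=o(q')$ consecutive integers, $nm_k$ takes every value modulo $q$. Along a further subsequence, the sets
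\[
 \bigl\{\bigl((n-ct)/q',\ q(\theta-\theta_*+n\alpha-m)\bigr):n,m\in\Z\bigr\}
\]
therefore converge locally to a union of lines $\{\zeta\in b\pm\eta+\Z\}$, with one fixed sign. Theorem~\ref{thm:formula} gives
\[
 \wmax\,\frac{T(ct+q'y)-t}{q'}\longrightarrow\min_{\eta\in\R}\bigl\{\rho\eta+B\norm{b\pm\eta}^2+|y-\eta|\bigr\}.
\]
As $B\to\infty$, the right side tends, uniformly in $b$, to the minimum of $\rho\eta+|y-\eta|$ over a translate of $\Z$. That function has a decreasing segment. So for $B$ fixed and large, \eqref{eq:overturn} gives $W_s\geq q'/C=t^{\tau/(\tau+2)+o(1)}$ at a time $(1+o(1))t$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For badly approximable $\alpha$, the orbit $(g_z\Lambda_\alpha)_{z\geq0}$ is relatively compact \cite{Dani}. The first assertion follows from \eqref{eq:Wupper}, \eqref{eq:scaling} and Lemma~\ref{lem:limit}.

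Let $\KK$ be the set of limit points of $\Gamma_t$. Their linear parts form a compact set that is invariant under all $g_z$. None of them is resonant, since a dual vector orthogonal to $\mathbf e$ would shrink to zero as $z\to+\infty$. By \eqref{eq:drift}, $\KK$ is invariant under $\R\mathbf e$, and hence under all translations. Thus $\KK$ is $g_z$-invariant and depends only on $\alpha$ and $\widehat Q$.

Call $y_0$ a \emph{cut} of $\TT_\Gamma$ if $\TT_\Gamma(y)\leq\TT_\Gamma(y_0)\leq\TT_\Gamma(y')$ whenever $y\leq y_0\leq y'$. Let $\mathcal R$ be the set of $\rho\in(0,1)$ for which $\TT_\Gamma$ has a cut for some $\Gamma\in\KK$, and put $\rho_c=\inf\mathcal R$.

Suppose $W_s(t_j)/\ell(t_j)\to0$. Along a subsequence, $\Gamma_{t_j}\to\Gamma$ and $(x^+(t_j)-ct_j)/\ell(t_j)\to y_0$. By Lemma~\ref{lem:limit} and \eqref{eq:switch}, $y_0$ is a cut, so $\rho\in\mathcal R$. This proves the assertion for $\rho<\rho_c$. Together with Theorem~\ref{thm:third}, it also gives $\rho_c\leq1/3$.

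Next let $\rho>\rho_c$, and choose $\rho'\in\mathcal R$ with $\rho'<\rho$. After a translation, some $\Gamma\in\KK$ has, for the parameter $\rho'$, a cut at $y_0=0$. Let $h$ be the value at this cut. Every point of $\Gamma$ with $\eta>0$ satisfies $\rho'\eta+|\zeta|^2\geq h$. So for $y\leq0$ the minimum is attained at a point with $\eta\leq0$.

Now replace $\rho'$ by $\rho$. We still have $\TT_\Gamma\leq h$ on $(-\infty,0]$. By discreteness, there is $\delta>0$ such that $\rho\eta+|\zeta|^2\geq h+\delta$ for all points with $\eta>0$. For $y\geq0$, the points with $\eta\leq0$ contribute $h'+y$ for some $h'\leq h$. Hence the levels in $(h,h+\delta)$ are taken only on one segment of slope $1$.

Take $t_j$ with $\Gamma_{t_j}\to\Gamma$. By Lemma~\ref{lem:limit}, for large $j$ the hypotheses of Lemma~\ref{lem:cut} hold on the time interval
\[
 t_j+(\ell_j/\wmax)\,[h+\delta/3,\ h+2\delta/3],
\]
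with $X_2-X_1\leq2\wmax H$. Therefore $\liminf W_s<\infty$.

Finally we show $\rho_c>0$. Suppose $\rho\in\mathcal R$ and $\rho\leq1/2$. By \eqref{eq:translate}, some $\Gamma\in\KK$ has a cut $y_0$ with $\TT_\Gamma(y_0)=0$. Put $N=\rho^{-d/(d+2)}$ and $\Gamma'=g_{\log N}\Gamma\in\KK$. In the coordinates of $\Gamma'$,
\[
 N^{-1}\TT_\Gamma(Ny)=\min_{(\eta,\zeta)\in\Gamma'}\bigl\{\rho(\eta+|\zeta|^2)+|y-\eta|\bigr\}.
\]
By compactness, there is $B=B(\KK)$ such that $\Gamma'$ has a point with $\eta+|\zeta|^2<0$ and $\eta\geq-B$. Hence $y_0\geq-NB$, and the minimum is nonpositive for every $y\in[-2B,-B]$. For such $y$ there is a point of $\Gamma'$ with $|\zeta|^2\leq-\eta$ and $|y-\eta|\leq\rho|\eta|$. These conditions force $|\eta|\leq4B$, so at most $C(\KK)$ points are involved. Each covers a length at most $8\rho B$. Thus $B\leq8\rho B\,C(\KK)$, which bounds $\rho$ from below.
\end{proof}

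\section{Applications to quasiperiodic media}\label{sec:examples}

This section proves Theorem~\ref{thm:well}. By Proposition~\ref{prop:well}, for (i) and (iii) it suffices to verify (R) and the definiteness of $Q$.

\subsection{Typical smooth coefficients}

An \emph{$\eps$-state} is a pair $(\theta,\psi)$ with $\psi$ real, $\norm\psi_2=1$ and $\ip\psi{\Lop_\theta\psi}\geq\lambda_1-\kappa\eps$, in the sense of forms. Its \emph{distribution} is the image $\mu$ of $\psi^2dx$ under the map $x\mapsto(x,\theta+x\alpha)\in\Omega$. Fix an integer $m>r+d+1$.

\begin{lemma}\label{lem:stable}
Let $B\geq1$. With probability at least $1-C/B$, for every $\eps>0$ the distributions $\mu,\mu'$ of any two $\eps$-states satisfy
\begin{equation}\label{eq:stable}
 |\mu(g)-\mu'(g)|\leq C\sqrt{B\eps}\,\norm g_{C^m},\qquad g\in C^m(\Omega).
\end{equation}
The constants do not depend on $\kappa$.
\end{lemma}
\begin{proof}
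Fix $k$ and all $\xi_j$ with $j\neq k$. Regard $\lambda_1/\kappa$ as a function $f(z)$ of the coefficient $z=\xi_k|k|^{-r}$, defined for all $z\in\R$. It is convex and $1$-Lipschitz, so $f''$ is a measure of mass at most $2$. The density of $z$ is at most $|k|^r$. By the Hardy--Littlewood maximal inequality, outside an event of probability $C|k|^{-r}/B$,
\[
 f''([z-h,z+h])\leq B|k|^{2r}h\qquad\text{for all }h>0.
\]
These probabilities add up to at most $C/B$.

Outside their union, $f'(z)$ exists. Using an $\eps$-state as a test function, we get
\[
 f(z)-\eps+h\mu(v_k)\leq f(z+h)\leq f(z)+hf'(z)+B|k|^{2r}h^2,\qquad h\in\R.
\]
Optimizing in $h$ gives $|\mu(v_k)-f'(z)|\leq2\sqrt{B\eps}\,|k|^r$. The same holds for $\mu'$. Summing the Fourier series of $g$ proves \eqref{eq:stable}.
\end{proof}

Assume \eqref{eq:stable}, and put $\beta=1/(2(m+d+1))$. For $\varrho\leq1$, the distribution of a given $\eps$-state gives mass at least $\varrho^{d+1}/C$ to some ball of radius $\varrho$. Apply \eqref{eq:stable} to a bump that equals $1$ on this ball, is supported in the doubled ball, and has $C^m$ norm $O(\varrho^{-m})$. If $\varrho$ is a large multiple of $\eps^\beta$, every $\eps$-state charges the doubled ball. Applying this to Dirichlet eigenfunctions, we obtain the following statement.
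\begin{enumerate}
\item[(B)] For each $\eps>0$ there is a ball of radius $C_B\eps^\beta$ in $\Omega$ that meets $\{(x,\theta+x\alpha):x\in I\}$ whenever $\lambda_I(\theta)\geq\lambda_1-\kappa\eps$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:well}\textup{(i)}]
Almost surely \eqref{eq:stable} holds for some $B$. Assume $L>0$. If $\theta,\theta'\in Z_N^K$, then (B) gives $x,x'\in(-N,N)$ such that $(x,\theta+x\alpha)$ and $(x',\theta'+x'\alpha)$ are at distance $O(N^{-\beta K})$. The integer $k$ nearest to $x'-x$ then satisfies $\norm{\theta-\theta'-k\alpha}\leq CN^{-\beta K}$. This proves (R).

Suppose $Q(h)=0$ for some $h\neq0$. By \eqref{eq:quasi}, the pair $(\theta_*+zh,\phi_{zh}/\norm{\phi_{zh}}_2)$ is an $o(z^2)$-state as $z\to0$. Let $\mu_z$ be its distribution. By \eqref{eq:stable}, the derivative of $\mu_z(g)$ at $z=0$ vanishes for every smooth $g$. This derivative equals $\mu_0(\partial_hg)$ plus terms bounded by $4\norm g_\infty\int|\chi_1|\phi^2$. Hence
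\[
 |\mu_0(\partial_hg)|\leq C\norm g_\infty.
\]
Apply this to translates of $g$ and integrate. It follows that $\mu_0$ and its translate by $(0,zh)$ differ by at most $C|z|$ in total variation.

However, $\mu_0$ is carried by the single orbit $\{(x,\theta_*+x\alpha):x\in\Sp\}$. The translated orbit is disjoint from it unless $zh\in\Z\alpha+\Z^d$. So the two measures are mutually singular for all but countably many $z$, a contradiction.
\end{proof}

\subsection{Positivity at large coupling}

\begin{proof}[Proof of Theorem~\ref{thm:well}\textup{(ii)}]
Consider the event on which \eqref{eq:stable} holds and $\int_\Omega(\max G-G)^{1/2}\geq1/B$. Its probability tends to $1$ as $B\to\infty$, uniformly in $\kappa$. We show that $L>0$ on this event once $\kappa\geq\kappa(B)$. Constants below depend on $B$, but not on $\kappa\geq1$.

Put $n(\eps)=\nu([\lambda_1-\kappa\eps,\lambda_1])$. Suppose an interval has $j$ Dirichlet eigenvalues in this range. By Sturm's oscillation theorem, its $j$th eigenfunction has $j$ nodal intervals, each with $\lambda_I\geq\lambda_1-\kappa\eps$. By (B), each of them contains a point that is mapped into one fixed ball of radius $C\eps^\beta$. For $\eps\leq1$, the unit cells containing such a point have density at most $C\eps^\beta$.

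On $\Z$ this gives $n(\eps)\leq C\eps^\beta$. The Thouless formula \cite{CS} yields
\[
 L=\int\log(\lambda_1-E)\,d\nu(E)\geq\log\kappa-\int_0^1\frac{n(\eps)}\eps\,d\eps\geq\log\kappa-C.
\]

On $\R$, the nodal intervals have length at least $C^{-1}(\kappa(1+\eps))^{-1/2}$. Hence $n(\eps)\leq C\sqrt\kappa\,(\eps^\beta+\eps^{1/2})$ for all $\eps>0$. For $0<\eta\leq1$, the relative Thouless formula \cite{CS} gives
\begin{equation}\label{eq:thouless}
 L(\lambda_1+\kappa\eta)-L=\int_0^\infty\log\Bigl(1+\frac\eta\eps\Bigr)dn(\eps)\leq C\sqrt\kappa\,\eta^\beta.
\end{equation}
Fix $\eta$. For large $\kappa$, a test function near a maximum of $G$ shows that
\[
 V:=\lambda_1+\kappa\eta-a_\theta\geq\kappa(\max G-G+\eta/2).
\]
Also $|V'|\leq C\kappa$. Therefore $f=\exp(\frac12\int_0^x\sqrt V)$ satisfies $f''\leq Vf$ for large $\kappa$. Sturm comparison gives $L(\lambda_1+\kappa\eta)\geq\sqrt\kappa/(2B)$. Choosing $\eta$ small in \eqref{eq:thouless}, we get $L\geq\sqrt\kappa/(4B)$.
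\end{proof}

\subsection{Almost Mathieu coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:well}\textup{(iii)}]
We use two published results, valid for $\kappa>1$ and Diophantine $\alpha$. The Lyapunov exponent equals $\log\kappa$ on the spectrum \cite{BJ}, and the integrated density of states is $1/2$-H\"older continuous \cite[Theorem~1.2]{AJ}.

Let $Y=\{\theta:\lambda_{(0,4N)}(\theta)>\lambda_1-\eps\}$. Divide a long interval into blocks $(4Nj,4N(j+1))$. By the min-max principle, the number of its eigenvalues above $\lambda_1-\eps$ is at least the number of blocks with $\theta+4Nj\alpha\in Y$. Therefore
\begin{equation}\label{eq:Y}
 |Y|\leq4N\nu([\lambda_1-\eps,\lambda_1])\leq CN\sqrt\eps.
\end{equation}

Suppose $|Y|<1$. The endpoints of the components of $Y$ are zeros of $\theta\mapsto S_{\lambda_1-\eps}(0,4N;\theta)$, a trigonometric polynomial of degree $4N-1$. An endpoint shared by two components is a local minimum of the simple eigenvalue $\lambda_{(0,4N)}$, and hence a multiple zero. So $Y$ has at most $4N-1$ components.

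Take $\eps=N^{-K}$ with $K$ large, and let $\theta,\theta'\in Z_N^K$. The $4N+2$ points $\theta-n\alpha$ and $\theta'-n\alpha$, $N\leq n\leq3N$, all belong to $Y$. Two of them lie in one component, and hence within $CN^{1-K/2}$ of each other. By \eqref{eq:dio}, one comes from $\theta$ and the other from $\theta'$. This proves (R).

Suppose $Q=0$. For small $\varrho$, put $N=\lceil\log^2\varrho\rceil$. By \eqref{eq:trial}, for some $\eps=o(\varrho^2)$ the set $Y$ contains the arcs of radius $\varrho$ about $\theta_*-n\alpha$, $N\leq n\leq3N$. They are disjoint by \eqref{eq:dio}, so $|Y|\geq4N\varrho$. This contradicts \eqref{eq:Y}.
\end{proof}

\section{Further remarks}

Theorem~\ref{thm:third} holds in every almost periodic medium with $L>0$. The growth laws require a Diophantine frequency and a nondegenerate well. They do not cover the exceptional null set in Theorem~\ref{thm:well}(i), and that theorem does not decide whether a prescribed coefficient is exceptional. No single growth rate can hold in all almost periodic media, since \eqref{eq:exponent} already takes every value in $[1/3,1)$.

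We have not computed $\rho_c$, and the case $\rho=\rho_c$ is open. It also remains to decide whether $W_s(t)\to\infty$ for small $p$ when $\alpha$ is not badly approximable. In that case $\Gamma_t$ leaves every compact set, and the error $\eps D(x)$ in Theorem~\ref{thm:formula} is too large to resolve the droplets at all times.

Finally, the upper critical speed $\wmax$ of \cite{LXZZ} appears here as the speed of each droplet. Our arguments neither use nor imply the existence of a transition front with that speed.

\end{document}
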